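\documentclass[leqno,twoside]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[the optimal rigidity constant in arbitrary dimension]
{On the optimal constant in the geometric rigidity estimate, in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewicka and M\"uller showed that the optimal constant in the geometric rigidity estimate on $\R^2$ is $\sqrt2$, as in Korn's inequality. We prove that on $\R^n$ it lies between $\sqrt n$ and $\sqrt{5n}$. Thus it differs from Korn's constant for every $n\geq 3$, and its exact order of growth is $\sqrt n$. The lower bound holds in every bounded domain as well. We also prove that the optimal constant along laminates is precisely $\sqrt n$.
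\end{abstract}

\maketitle

\section{Introduction and the main results}

The subject of this paper is the size of the constant in the geometric rigidity estimate of Friesecke, James and M\"uller \cite{FJM}, and its dependence on the dimension $n\geq 2$.

For a bounded Lipschitz domain $\Omega\subset\R^n$, this estimate \cite[Theorem 3.1]{FJM} says that there is a finite constant with which every $u\in W^{1,2}(\Omega,\R^n)$ satisfies:
\begin{equation}\label{FJM}
\min_{R\in SO(n)}\|\nabla u-R\|_{L^2(\Omega)}\leq \kappa_{nl}(\Omega)\,\|\dist(\nabla u,SO(n))\|_{L^2(\Omega)}.
\end{equation}
We write $\kappa_{nl}(\Omega)$ for the least such constant. Following \cite{LM}, we also put:
\begin{equation}\label{defk}
\kappa_{nl}(\R^n)=\sup_u\ \min_{R\in SO(n)}\frac{\|\nabla u-R\|_{L^2(\R^n)}}{\|\dist(\nabla u,SO(n))\|_{L^2(\R^n)}},
\end{equation}
where $u$ ranges over the maps in $W^{1,2}_{loc}(\R^n,\R^n)$ for which the denominator is finite and nonzero. Lewicka and M\"uller \cite{LM} proved that $\kappa_{nl}(\R^2)=\sqrt2$, and left the case $n>2$ open. The linearized estimate, which is Korn's inequality on $\R^n$, has the constant $\sqrt 2$ in all dimensions. Our main result shows that the nonlinear constant behaves differently:

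\begin{theorem}\label{th_main}
For every $n\geq 2$ we have:
\begin{equation}\label{main}
\sqrt n\leq \kappa_{nl}(\R^n)\leq\sqrt{5n}.
\end{equation}
In dimension three, $\sqrt3\leq\kappa_{nl}(\R^3)<2.53$.
\end{theorem}

The upper bound comes from an estimate on fields of rotations:

\begin{theorem}\label{th_rot}
Let $R:\R^n\to SO(n)$ be measurable, with $R-\Id\in L^2(\R^n)$. Decompose $R-\Id=G+H$ in $L^2(\R^n)$, where the rows of $G$ are curl-free and the rows of $H$ are divergence-free. Then:
$$\|R-\Id\|^2_{L^2(\R^n)}\leq C_n\|H\|^2_{L^2(\R^n)}.$$
The constants $C_n$, given in (\ref{Cn}), satisfy $C_2=2$, $C_3=\frac{307}{48}$ and $C_n\leq 5n$.
\end{theorem}

The lower bound rules out a dimension-free constant in (\ref{FJM}), however the domains are chosen:

\begin{theorem}\label{th_dom}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. The optimal constant in (\ref{FJM}) among maps with $u(x)=x$ on $\partial\Omega$ equals $\kappa_{nl}(\R^n)$. Consequently:
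$$\kappa_{nl}(\Omega)\geq\kappa_{nl}(\R^n)\geq\sqrt n.$$
\end{theorem}

We do not determine the exact value of $\kappa_{nl}(\R^n)$ for any $n\geq3$. We conjecture that it is $\sqrt n$, and our last result proves this for laminates. By a laminate with barycenter $\Id$ we mean a probability measure on $\R^{n\times n}$ obtained from $\delta_{\Id}$ by splitting atoms along rank-one segments, finitely many times, preserving the mean. Put $\Sigma(F)=\max_{R\in SO(n)}R:F$ and:
\begin{equation}\label{defL}
L(F)=\left\{\begin{array}{ll}\max\big\{\det F,\ \Sigma(F)-n+1\big\}&\mbox{if }\Sigma(F)\leq n,\\ \Sigma(F)-n+1&\mbox{if }\Sigma(F)> n.\end{array}\right.
\end{equation}

\begin{theorem}\label{th_lam}
Let $n\geq3$.
\begin{itemize}
\item[(i)] The least $C$ such that
$$\int|F-\Id|^2\dd\nu(F)\leq C\int\dist^2(F,SO(n))\dd\nu(F)$$
for all laminates $\nu$ with barycenter $\Id$ is $C=n$.
\item[(ii)] The function $L$ is rank-one convex. If it is quasiconvex, then $\kappa_{nl}(\R^n)=\sqrt n$.
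\end{itemize}
\end{theorem}

For $n=2$, $L$ is the function of Burkholder \cite{Bu} and \v Sver\'ak \cite{Sv}, whose quasiconvexity was recently proved in \cite{A}. We do not know whether $L$ is quasiconvex when $n\geq3$.

\medskip

The lower bound in (\ref{main}) is obtained by folding a thin slab, and then restoring its orientation with a logarithmic radial map. For the upper bound we follow the exterior products of the rows of $R$, adding one row at a time. The product of $n-1$ rows is dual to the last row, and duality exchanges closed and coclosed forms. When $n=2$ this is the argument of \cite{LM}. When $n>2$, each intermediate step produces a cubic error, which we control by a dimension-free tail estimate for the Beurling--Ahlfors transform on forms. The estimate (\ref{FJM}) is used only qualitatively, to identify the rotation at infinity.

Apart from \cite{LM}, we know of no earlier work on the value of (\ref{defk}). Recent papers give a new proof of (\ref{FJM}) by approximation \cite{CDM}, characterize the submanifolds of matrices which obey such estimates \cite{Bo}, and study Korn's constant in $L^p$ \cite{Ca}. A pointwise relative of Theorem \ref{th_rot}, for smooth fields in dimension three, is due to Neff and M\"unch \cite{NM}. The Beurling--Ahlfors transform on forms, and its application to exterior powers of a gradient, go back to \cite{DS,IM}.

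The tail estimate (Lemma \ref{tail}) rests on the truncation idea of \cite{A}, where the planar case is proved and an extension to forms is announced. We claim no novelty for it, and we include a full proof, phrased as a vector-valued partial balayage \cite{GS}. Radial maps are the classical test maps for the planar function $L$, see \cite{BM}. The gluing in (\ref{defL}) is modelled on \cite{Sv,Sz}, and other $n$-dimensional analogues of Burkholder's functions appear in \cite{Iw}.

\section{Preliminaries}

We use $A:B=\mathrm{tr}(A^TB)$ and $|A|^2=A:A$. The symbol $\|\cdot\|$ without a subscript is the norm in $L^2(\R^n)$, and integrals in $x$ without a specified domain are over $\R^n$. We fix the reflection:
$$J=\Id-2e_n\otimes e_n.$$
The signed singular values of $F$ are $\sigma_1\geq\ldots\geq\sigma_{n-1}\geq|\sigma_n|$, with $\sigma_n$ of the same sign as $\det F$. The function $\Sigma$ is convex, and:
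\begin{equation}\label{sig}
\Sigma(F)=\sigma_1+\ldots+\sigma_n,\qquad \dist^2(F,SO(n))=|F|^2-2\Sigma(F)+n.
\end{equation}

\begin{lemma}\label{reduce}
$\kappa_{nl}(\R^n)$ is the least $\kappa$ such that:
\begin{equation}\label{cpt}
\|\nabla\varphi\|\leq\kappa\,\|\dist(\Id+\nabla\varphi,SO(n))\|
\end{equation}
for all $\varphi\in\mathcal C_c^\infty(\R^n,\R^n)$, or equivalently for all $\varphi\in W^{1,2}_{loc}$ with $\nabla\varphi\in L^2$.
\end{lemma}
\begin{proof}
Let $\dist(\nabla u,SO(n))\in L^2$. Apply (\ref{FJM}) on the balls $B_r$, where the constant does not depend on $r$, and let $r\to\infty$ along a sequence for which the optimal rotations converge. We obtain $R_0\in SO(n)$ with $\|\nabla u-R_0\|\leq\kappa_{nl}(B_1)\|\dist(\nabla u,SO(n))\|$. For any other rotation the left hand side is infinite. Setting $\varphi(x)=R_0^Tu(x)-x$ gives the claim for the second class of maps. The two classes yield the same constant, because gradients of $\mathcal C_c^\infty$ maps are dense among $L^2$ gradients, and the distance function is Lipschitz.
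\end{proof}

Let $\Lambda^k$ be the space of exterior $k$-forms on $\R^n$, with its Euclidean product $\la\cdot,\cdot\ra$. We identify vectors, and in particular rows of matrices, with $1$-forms. For $\zeta\in\Lambda^1$, let $\iota_\zeta$ be the adjoint of $\omega\mapsto\zeta\wedge\omega$. Then:
\begin{equation}\label{pyth}
|\zeta\wedge\omega|^2+|\iota_\zeta\omega|^2=|\zeta|^2|\omega|^2.
\end{equation}
For $p\in\Lambda^k$ and $p'\in\Lambda^{k+1}$ we define $[p,p']\in\Lambda^1$ by:
$$\la[p,p'],\zeta\ra=\la\zeta\wedge p,p'\ra\qquad\forall\zeta\in\Lambda^1.$$
By (\ref{pyth}), $|[p,p']|\leq|p||p'|$.

Let $\PP$ be the Fourier multiplier on $L^2(\R^n,\Lambda^k)$ with symbol $|\zeta|^{-2}\zeta\wedge\iota_\zeta$. It is the orthogonal projection onto closed forms, while $\PP^\perp=\Id-\PP$ projects onto coclosed forms. The Hodge star satisfies $*\PP=\PP^\perp*$. The Beurling--Ahlfors transform
$$\mathcal S=\PP-\PP^\perp$$
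is a self-adjoint isometry, and $\mathcal S\Delta$ is a homogeneous second order differential operator with constant coefficients.

\begin{lemma}\label{null}
Let $\beta^0,\alpha^0,\gamma^0$ be constant forms of degrees $1,k,k+1$. Let $\eta_1,\eta_2\in L^2\cap L^4$ be closed forms of degrees $1,k$, and let $\eta_3\in L^2$ be a coclosed form of degree $k+1$. Then the following function is integrable, with integral zero:
\begin{equation}\label{defN}
N=\la\eta_1\wedge\eta_2,\gamma^0\ra+\la\beta^0\wedge\eta_2+\eta_1\wedge\alpha^0+\eta_1\wedge\eta_2,\ \eta_3\ra.
\end{equation}
\end{lemma}
\begin{proof}
The first term integrates to zero by Plancherel's theorem, since both $\hat\eta_1(-\zeta)$ and $\hat\eta_2(\zeta)$ are divisible by $\zeta$. In the second term, the form paired with $\eta_3$ belongs to $L^2$, and it is closed, as one sees by mollifying $\eta_1$ and $\eta_2$.
\end{proof}

\section{The lower bound in Theorem \ref{th_main} and a proof of Theorem \ref{th_dom}}

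\noindent{\bf Proof of the lower bound in Theorem \ref{th_main}}

\noindent{\bf 1.} On the unit ball $B$, consider the map:
$$v(x)=(1+y(x))Jx,\qquad y(x)=-2\log|x|.$$
It belongs to $W^{1,2}(B,\R^n)$ and equals $Jx$ on $\partial B$. With $\hat x=x/|x|$ we have:
$$\nabla v=J(\Id-2\hat x\otimes\hat x)+yJ,\qquad \fint_By=\frac2n,\qquad\fint_By^2=\frac8{n^2}.$$
The matrix $J(\Id-2\hat x\otimes\hat x)$ is a product of two reflections, hence a rotation. Therefore $\dist^2(\nabla v,SO(n))\leq ny^2$. Further, $|\nabla v-J|^2=ny^2-4y+4$ has mean $4$. Since $\fint_B\nabla v=J$ and $|J-\Id|^2=4$, we obtain:
\begin{equation}\label{ball}
\fint_B\dist^2(\nabla v,SO(n))\leq\frac8n,\qquad\fint_B|\nabla v-\Id|^2=8.
\end{equation}

\smallskip
{\bf 2.} Let $0<\epsilon<\frac12$ and $E=(-1,1)^{n-1}\times(-\epsilon,\epsilon)$. Let $\theta:\R\to\R$ be the odd continuous function which equals $s$ for $s\in[0,\epsilon]$, is affine on $[\epsilon,1]$ and vanishes on $[1,\infty)$. Put $\chi(x')=\big(1-\epsilon^{-1/2}\dist(x',[-1,1]^{n-1})\big)_+$ and:
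$$\varphi_0(x)=-2\chi(x')\theta(x_n)e_n,\qquad x=(x',x_n).$$
Then $x+\varphi_0(x)=Jx$ on $E$. Outside $E$, we have $|\theta\nabla\chi|\leq\epsilon^{1/2}$, and this term is supported in a set of measure $O(\epsilon^{1/2})$. Also $|\chi\theta'|\leq2\epsilon$ there, except on a set of measure $O(\epsilon^{3/2})$ where $|\chi\theta'|\leq1$. Hence:
\begin{equation}\label{rim}
\int_{\R^n\setminus E}|\nabla\varphi_0|^2=O(\epsilon^{3/2}),\qquad |E|=2^n\epsilon.
\end{equation}

Fill $E$, up to a null set, with disjoint balls $B(x_l,r_l)\subset E$. On each of them add to $\varphi_0$ the function $r_l(v-J)\big((x-x_l)/r_l\big)$, which vanishes on its boundary. The resulting series converges in $W^{1,2}$ to a compactly supported map $\varphi$. By (\ref{ball}) and (\ref{rim}):
$$\|\nabla\varphi\|^2\geq8|E|,\qquad\|\dist(\Id+\nabla\varphi,SO(n))\|^2\leq\frac8n|E|+O(\epsilon^{3/2}).$$
Letting $\epsilon\to0$ and using Lemma \ref{reduce}, we get $\kappa_{nl}(\R^n)^2\geq n$. \qed

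\medskip

\noindent{\bf Proof of Theorem \ref{th_dom}}

\noindent Let $u(x)=x+\varphi(x)$ with $\varphi\in W_0^{1,2}(\Omega,\R^n)$. Since $\fint_\Omega\nabla u=\Id$, the minimum in (\ref{FJM}) is attained at $R=\Id$. Thus (\ref{FJM}) for $u$ is the same as (\ref{cpt}) for the extension of $\varphi$ by zero. Conversely, the support of any $\varphi\in\mathcal C_c^\infty(\R^n,\R^n)$ is moved into $\Omega$ by a substitution $\varphi\mapsto r\varphi((\cdot-x_0)/r)$, which multiplies both sides of (\ref{cpt}) by the same factor. The theorem follows from Lemma \ref{reduce} and the lower bound just proved. \qed

\section{A tail estimate for the Beurling--Ahlfors transform}

Throughout this section $\alpha^0\in\Lambda^k$ is a constant unit form, and $\alpha:\R^n\to\Lambda^k$ is measurable, with $|\alpha|=1$ and $\alpha-\alpha^0\in L^2$. For $c\in[-1,1]$ we set:
\begin{equation}\label{psi}
\psi=\mathcal S(\alpha-\alpha^0)+c\alpha^0.
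\end{equation}

\begin{lemma}\label{tail}
For every $r>|c|$ there holds:
\begin{equation}\label{tail1}
\int(|\psi|-r)_+^2\leq2\int(|\psi|-r)_+.
\end{equation}
\end{lemma}
\begin{proof}
{\bf 1.} Let $\lambda=r+1$ and $\psi_1=\mathcal S(\alpha-\alpha^0)\in L^2$. On $\mathcal X=(W^{1,2}\cap L^1)(\R^n,\Lambda^k)$ consider:
$$I(\varrho)=\int\frac12|\nabla\varrho|^2+\big(\lambda|\varrho|-c\la\alpha^0,\varrho\ra\big)-\la\psi_1,\varrho\ra.$$
The middle term is convex and not less than $|\varrho|$. Splitting the Fourier transform into low and high frequencies gives $\|\varrho\|\leq\delta\|\varrho\|_{L^1}+C_\delta\|\nabla\varrho\|$ for each $\delta>0$. Hence $I$ is coercive on $\mathcal X$. It is lower semicontinuous under weak convergence in $W^{1,2}$, so it has a minimizer $\varrho$. By minimality and convexity:
\begin{equation}\label{EL}
\int\la\psi,\phi\ra-\la\nabla\varrho,\nabla\phi\ra\leq\lambda\int\big(|\varrho+\phi|-|\varrho|\big)\leq\lambda\|\phi\|_{L^1}\qquad\forall\phi\in\mathcal X.
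\end{equation}
Thus the left hand side equals $\int\la z,\phi\ra$, where $z=\psi+\Delta\varrho$ satisfies $|z|\leq\lambda$. Taking $\phi=-\varrho$ shows that $\la z,\varrho\ra=\lambda|\varrho|$ a.e. In particular:
\begin{equation}\label{active}
|z|=\lambda\quad\mbox{ a.e. in }\ \mathcal O=\{\varrho\neq0\}.
\end{equation}

\smallskip
{\bf 2.} Let $D_i^s$ denote the difference quotient with step $s$ in the direction $e_i$. Take:
$$\phi=-D_i^{-s}D_i^s\varrho=s^{-2}\big(2\varrho-\varrho(\cdot+se_i)-\varrho(\cdot-se_i)\big).$$
Then $\int\phi=0$. Moreover $\int\la z,\phi\ra\geq0$, because $\int\la z,\varrho\ra=\lambda\|\varrho\|_{L^1}$ and $|z|\leq\lambda$. Therefore:
$$\|\nabla D_i^s\varrho\|^2=\int\la\nabla\varrho,\nabla\phi\ra\leq\int\la\psi_1,\phi\ra\leq\|\psi_1\|\,\|\nabla D_i^s\varrho\|.$$
It follows that $\varrho\in W^{2,2}(\R^n)$. Put $q=-\Delta\varrho=\psi-z$. Letting $s\to0$ and summing over $i$, we obtain:
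\begin{equation}\label{kato}
\|q\|^2=\|\nabla^2\varrho\|^2\leq\int\la\psi_1,q\ra=\int\la\alpha-\alpha^0,\mathcal Sq\ra.
\end{equation}

\smallskip
{\bf 3.} Since $z-c\alpha^0=\psi_1-q\in L^2$, (\ref{active}) shows that $|\mathcal O|<\infty$. Both $\nabla\varrho$ and $\nabla^2\varrho$ vanish a.e. outside $\mathcal O$, so $\varrho\in W^{2,1}(\R^n)$. The forms $q$ and $\mathcal Sq$ are linear combinations of second derivatives of $\varrho$. Hence they vanish a.e. outside $\mathcal O$, and $\int\mathcal Sq=0$. Now (\ref{kato}) gives:
$$\|q\|^2\leq\int_{\mathcal O}\la\alpha,\mathcal Sq\ra\leq|\mathcal O|^{1/2}\|q\|,\qquad\mbox{so that}\qquad\int_{\mathcal O}(1-|q|^2)\geq0.$$
Let $t=|\psi|-r$. On $\mathcal O$ we have $|q|\geq|t-1|$ by (\ref{active}), and thus $1-|q|^2\leq t(2-t)\leq t_+(2-t_+)$. Outside $\mathcal O$ we have $\psi=z$, so $t\leq1$ and $t_+(2-t_+)\geq0$. Finally, $t_+\leq|\psi_1|$, and the set $\{t>0\}$ has finite measure because $r>|c|$. We conclude that $\int t_+(2-t_+)\geq0$, which is (\ref{tail1}).
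\end{proof}

\begin{lemma}\label{quartic}
The forms $\PP(\alpha-\alpha^0)$ and $\PP^\perp(\alpha-\alpha^0)$ belong to $L^4$. Moreover:
\begin{equation}\label{defK}
\big\||\psi|^2-c^2\big\|^2\leq4K(c)\,\|\psi-c\alpha\|^2,\qquad\mbox{where }\ K(c)=c^2+3|c|+3.
\end{equation}
\end{lemma}
\begin{proof}
Let $t=|\psi|-|c|$, so that $|t|\leq|\psi-c\alpha|\in L^2$. Integrate (\ref{tail1}) over $r>|c|$, first with weight $1$ and then with weight $r-|c|$. This yields:
$$\int t_+^3\leq3\int t_+^2,\qquad\int t_+^4\leq4\int t_+^3\leq12\int t_+^2.$$
For $c=0$ we get $\mathcal S(\alpha-\alpha^0)\in L^4$. This proves the first claim, as $\alpha-\alpha^0\in L^2\cap L^\infty$. For the second, note that:
$$(|\psi|^2-c^2)^2=t^2(t+2|c|)^2\leq t_+^4+4|c|t_+^3+4c^2t^2,$$
and integrate.
\end{proof}

\section{The upper bound: proofs of Theorems \ref{th_rot} and \ref{th_main}}

We begin with a pointwise computation.

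\begin{lemma}\label{algebra}
Let $r_1,\ldots,r_n$ be an orthonormal basis of $\Lambda^1$, and put $\alpha=r_k\wedge\ldots\wedge r_1$, $\beta=r_{k+1}$, $\gamma=\beta\wedge\alpha$. For $p\in\Lambda^k$, $p'\in\Lambda^{k+1}$ and $c,c'\in[-1,1]$ define $\psi=p+c\alpha$, $\psi'=p'+c'\gamma$ and:
\begin{equation*}
\begin{split}
&X=|\psi|^2-c^2,\qquad X'=|\psi'|^2-c'^2,\qquad m=|p|^2+|p'|^2-2\la\beta\wedge p,p'\ra,\\
&A=[\psi,\psi']-cc'\beta,\qquad B=[p,\gamma]-[\alpha,p'].
\end{split}
\end{equation*}
Then $m\geq(|p|-|p'|)^2$, and:
\begin{equation}\label{AB}
|B|^2\leq m,\qquad|A|^2\leq XX'+m+|c-c'|\big(|p|^2+|p'|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from $|\beta\wedge p|\leq|p|$. By (\ref{pyth}) we also have $m=|\iota_\beta p|^2+|\beta\wedge p-p'|^2$. The components of $B$ are:
$$\la B,r_i\ra=-\la\iota_\beta p,\iota_{r_i}\alpha\ra\ \mbox{ for }i\leq k,\qquad\la B,r_i\ra=\la\beta\wedge p-p',r_i\wedge\alpha\ra\ \mbox{ for }i>k.$$
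The families $\{\iota_{r_i}\alpha\}_{i\leq k}$ and $\{r_i\wedge\alpha\}_{i>k}$ are orthonormal, so Bessel's inequality gives $|B|^2\leq m$.

Next, put $s=\la\alpha,p\ra$ and $s'=\la\gamma,p'\ra$. Then $X=2cs+|p|^2$, $X'=2c's'+|p'|^2$, and $\la\beta\wedge\psi,\psi'\ra=cc'+c's+cs'+\la\beta\wedge p,p'\ra$. Therefore:
\begin{equation*}
\begin{split}
|A|^2&\leq(c^2+X)(c'^2+X')-2cc'\la\beta\wedge\psi,\psi'\ra+c^2c'^2\\
&=XX'+c'^2|p|^2+c^2|p'|^2-2cc'\la\beta\wedge p,p'\ra\\
&=XX'+cc'm+(c-c')\big(c|p'|^2-c'|p|^2\big),
\end{split}
\end{equation*}
which implies the remaining bound.
\end{proof}

Let now $R$ be as in Theorem \ref{th_rot}, with rows $r_1,\ldots,r_n$, and let $\alpha_k=r_k\wedge\ldots\wedge r_1$. If $\omega$ is any of these fields, we write $\omega^0$ for the constant form obtained by replacing $R$ with $\Id$. Then $|\omega|=|\omega^0|=1$ and $\omega-\omega^0\in L^2$. We set:
$$g(\omega)=\|\PP(\omega-\omega^0)\|^2,\qquad h(\omega)=\|\PP^\perp(\omega-\omega^0)\|^2.$$
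The quantity that we follow from one degree to the next is:
$$\Phi_k=\frac nk\,h(\alpha_k)-\frac n{n-k}\,g(\alpha_k),\qquad k=1,\ldots,n-1.$$
With $K$ as in (\ref{defK}), we also define:
\begin{equation}\label{bk}
K_k=K\Big(1-\frac{2k}n\Big),\qquad b_k=\sqrt{K_kK_{k+1}}+\frac n{(k+1)(n-k)}.
\end{equation}

\begin{proposition}\label{step}
For $k=1,\ldots,n-2$ there holds:
$$\Phi_{k+1}\leq\Phi_k+(1+nb_k)\,h(r_{k+1})-g(r_{k+1}).$$
\end{proposition}
\begin{proof}
{\bf 1.} Let $j=n-k-1\geq1$, and write:
$$\omega_1=\beta=r_{k+1},\qquad\omega_2=\alpha=\alpha_k,\qquad\omega_3=\gamma=\alpha_{k+1}=\beta\wedge\alpha.$$
Put $\xi_i=\omega_i-\omega_i^0$ and:
$$\eta_1=\PP\xi_1,\qquad\eta_2=\frac n{n-k}\PP\xi_2,\qquad\eta_3=\frac n{k+1}\PP^\perp\xi_3,\qquad w_i=\eta_i-\xi_i.$$
By Lemma \ref{quartic}, all these fields are in $L^2\cap L^4$. Since $\omega_i^0+\eta_i=\omega_i+w_i$, we may expand $\la(\omega_1^0+\eta_1)\wedge(\omega_2^0+\eta_2),\omega_3^0+\eta_3\ra$ in two ways:
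$$1+\sum_{i=1}^3\la\omega_i^0,\eta_i\ra+N=1+\sum_{i=1}^3\la\omega_i,w_i\ra+\la\beta\wedge w_2,w_3\ra+\la w_1,v\ra.$$
Here $N$ is the function (\ref{defN}), and:
$$v=[w_2,\gamma]+[\alpha,w_3]+[w_2,w_3]\in L^2.$$
As $\omega_i$ and $\omega_i^0$ are unit forms, $\la\omega_i,w_i\ra-\la\omega_i^0,\eta_i\ra=\la\xi_i,\eta_i\ra-\frac12|\xi_i|^2$. Lemma \ref{null} now gives:
\begin{equation}\label{ident0}
\sum_{i=1}^3\Big(2\int\la\xi_i,\eta_i\ra-\|\xi_i\|^2\Big)+2\int\la\beta\wedge w_2,w_3\ra+2\int\la w_1,v\ra=0.
\end{equation}
By the orthogonality of $\PP$ and $\PP^\perp$:
$$\|w_1\|^2=h(\beta),\quad\|w_2\|^2=\frac{k^2}{(n-k)^2}g(\alpha)+h(\alpha),\quad\|w_3\|^2=\frac{j^2}{(k+1)^2}h(\gamma)+g(\gamma).$$
The term of the sum in (\ref{ident0}) with $i=1$ equals $g(\beta)-h(\beta)$. Those with $i=2,3$ equal, respectively:
\begin{equation*}
\begin{split}
\frac{n+k}{n-k}g(\alpha)-h(\alpha)&=\frac{n-k}k\|w_2\|^2-\Phi_k,\\
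\frac{n+j}{k+1}h(\gamma)-g(\gamma)&=\frac{k+1}j\|w_3\|^2+\Phi_{k+1}.
\end{split}
\end{equation*}
Thus (\ref{ident0}) becomes:
\begin{equation}\label{ident}
\Phi_k-\Phi_{k+1}+h(\beta)-g(\beta)=Q+2\int\la w_1,v\ra,
\end{equation}
where:
$$Q=\frac{n-k}k\|w_2\|^2+\frac{k+1}j\|w_3\|^2+2\int\la\beta\wedge w_2,w_3\ra.$$
We will prove that:
\begin{equation}\label{goal}
\|v\|^2\leq nb_k\,Q.
\end{equation}
This suffices, since the right hand side of (\ref{ident}) is then at least $Q-2\sqrt{nb_kQ\,h(\beta)}\geq-nb_k\,h(\beta)$.

\smallskip
{\bf 2.} Let $c=1-\frac{2k}n$ and $c'=1-\frac{2(k+1)}n$, and define:
$$\psi=\mathcal S\xi_2+c\alpha^0,\qquad\psi'=\mathcal S\xi_3+c'\gamma^0,\qquad p=\psi-c\alpha,\qquad p'=\psi'-c'\gamma.$$
We use the notation of Lemma \ref{algebra} at each point. Since $\frac{1-c}{1+c}=\frac k{n-k}$ and $\frac{1+c'}{1-c'}=\frac j{k+1}$, we have:
$$p=(1+c)w_2,\qquad p'=-(1-c')w_3.$$
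Introduce the numbers:
$$D=(1+c)(1-c')=\frac{4(k+1)(n-k)}{n^2},\qquad M=\int m,\qquad T=\frac{\|p\|^2}k+\frac{\|p'\|^2}j.$$
Substituting for $w_2,w_3$ and using $[\alpha,\gamma]=\beta$, we find:
\begin{equation}\label{DQ}
DQ=M+T,\qquad Dv=(1-c')[p,\gamma]-(1+c)[\alpha,p']-[p,p']=B-A.
\end{equation}
Lemma \ref{quartic} gives $\|X\|^2\leq4K_k\|p\|^2$ and $\|X'\|^2\leq4K_{k+1}\|p'\|^2$. Put $\bar K=\sqrt{K_kK_{k+1}}$. Integrating (\ref{AB}), with $|c-c'|=\frac2n$, we obtain:
\begin{equation}\label{AB2}
\|B\|^2\leq M,\qquad\|A\|^2\leq4\bar K\|p\|\|p'\|+M+2T.
\end{equation}

\smallskip
{\bf 3.} We have $M\geq(\|p\|-\|p'\|)^2$, and $\sqrt{1+2/l}\geq1+\frac1{l+1}$ for all $l\geq1$. Hence:
\begin{equation*}
\begin{split}
T+\frac M2&\geq\Big(\frac12+\frac1k\Big)\|p\|^2+\Big(\frac12+\frac1j\Big)\|p'\|^2-\|p\|\|p'\|\\
&\geq\Big(\sqrt{(1+2/k)(1+2/j)}-1\Big)\|p\|\|p'\|\\
&\geq\Big(\frac1{k+1}+\frac1{j+1}\Big)\|p\|\|p'\|\geq\frac4{nD}\|p\|\|p'\|.
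\end{split}
\end{equation*}
Thus (\ref{AB2}) yields $\|A\|^2\leq(nD\bar K+2)(T+\frac M2)$ and $\|B\|^2\leq2\cdot\frac M2$. By (\ref{DQ}) and the Cauchy--Schwarz inequality:
$$D^2\|v\|^2\leq(\|A\|+\|B\|)^2\leq(nD\bar K+4)(T+M)=(nD\bar K+4)DQ.$$
This is (\ref{goal}), because $n\bar K+4/D=nb_k$.
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{th_rot}}

\noindent{\bf 1.} Since $\det R=1$, we have $*\alpha_{n-1}=\pm r_n$, with the same constant sign as in $*\alpha_{n-1}^0=\pm e_n$. Hence $g(\alpha_{n-1})=h(r_n)$ and $h(\alpha_{n-1})=g(r_n)$, so that:
$$\Phi_1=n\,h(r_1)-\frac n{n-1}g(r_1),\qquad\Phi_{n-1}=\frac n{n-1}g(r_n)-n\,h(r_n).$$
Summing the inequalities of Proposition \ref{step}, we get:
$$\frac n{n-1}\big(g(r_1)+g(r_n)\big)+\sum_{i=2}^{n-1}g(r_i)\leq n\big(h(r_1)+h(r_n)\big)+\sum_{k=1}^{n-2}(1+nb_k)h(r_{k+1}).$$
The same argument applies with the rows of $R$ and of $\Id$ taken in any other order. We add the inequalities for the $n$ cyclic orders. Since $\sum_ig(r_i)=\|G\|^2$ and $\sum_ih(r_i)=\|H\|^2$, the result is:
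$$\Big(n+\frac2{n-1}\Big)\|G\|^2\leq\Big(3n-2+n\sum_{k=1}^{n-2}b_k\Big)\|H\|^2.$$
Therefore $\|R-\Id\|^2=\|G\|^2+\|H\|^2\leq C_n\|H\|^2$, with:
\begin{equation}\label{Cn}
C_n=1+\frac{3n-2+n\sum_{k=1}^{n-2}b_k}{n+\frac2{n-1}}\ \leq\ 4+\sum_{k=1}^{n-2}b_k.
\end{equation}

\smallskip
{\bf 2.} Clearly $C_2=2$. For $n=3$ we have $b_1=\frac{37}9+\frac34$, whence $C_3=\frac{307}{48}$.

Let $n\geq3$. The function $f(x)=K(1-2x)$ is convex, and $\int_0^1f=\frac{29}6$. By convexity, $K_k=f(k/n)$ does not exceed the mean of $f$ on the interval of length $\frac1n$ centered at $\frac kn$. On the two remaining intervals of length $\frac1{2n}$, at the ends of $[0,1]$, we have $f\geq K_1=K_{n-1}\geq K(\frac13)>4$. Consequently:
$$\sum_{k=1}^{n-2}\sqrt{K_kK_{k+1}}\leq\sum_{k=1}^{n-1}K_k-K_1\leq\frac{29}6n-2K_1\leq\frac{29}6n-8.$$
Further:
$$\sum_{k=1}^{n-2}\frac n{(k+1)(n-k)}\leq2\sum_{l=2}^{n-1}\frac1l\leq2\log n\leq\frac n6+3,$$
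where the last bound follows from the concavity of the logarithm, taking the tangent at $n=12$. Inserting both estimates in (\ref{Cn}) gives $C_n\leq5n-1$. \qed

\medskip

\noindent{\bf Proof of the upper bound in Theorem \ref{th_main}}

\noindent Let $\varphi\in\mathcal C_c^\infty(\R^n,\R^n)$, and let $R(x)$ be a measurable selection of a rotation closest to $\Id+\nabla\varphi(x)$. Then $|R-\Id|\leq2|\nabla\varphi|$, so Theorem \ref{th_rot} applies and gives $\|G\|^2\leq(C_n-1)\|H\|^2$. Since $H$ is orthogonal to gradients:
$$\|\dist(\Id+\nabla\varphi,SO(n))\|^2=\|\nabla\varphi-G\|^2+\|H\|^2.$$
By the Cauchy--Schwarz inequality we conclude:
$$\|\nabla\varphi\|\leq\|\nabla\varphi-G\|+\sqrt{C_n-1}\,\|H\|\leq\sqrt{C_n}\,\|\dist(\Id+\nabla\varphi,SO(n))\|.$$
Lemma \ref{reduce} now yields $\kappa_{nl}(\R^n)\leq\sqrt{C_n}\leq\sqrt{5n}$. For $n=3$, $\sqrt{307/48}<2.53$. \qed

\section{The optimal constant along laminates: a proof of Theorem \ref{th_lam}}

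In this section $n\geq3$. To a matrix with signed singular values $\sigma_i$ we associate:
\begin{equation}\label{data}
\mu=\frac1{n-1}\sum_{i<n}\sigma_i,\qquad s=\sigma_n,\qquad V=\sum_{i<n}(\sigma_i-\mu)^2.
\end{equation}
Note that $|s|\leq\mu$. Define:
$$\ell(\mu,s)=\left\{\begin{array}{ll}s\mu^{n-1}&\mbox{if }\mu\leq1,\\(n-1)(\mu-1)+s&\mbox{if }\mu>1,\end{array}\right.\qquad
e(\mu)=\left\{\begin{array}{ll}\mu^{n-2}&\mbox{if }\mu\leq1,\\1/\mu&\mbox{if }1<\mu\leq\frac n{n-2},\\0&\mbox{otherwise.}\end{array}\right.$$

\begin{lemma}\label{Llem}
The function $L$ is continuous and rank-one convex, and:
\begin{equation}\label{Lbound}
L(F)\leq\ell(\mu,s)+\frac12e(\mu)V.
\end{equation}
\end{lemma}
\begin{proof}
{\bf 1.} If $\Sigma(F)=n$ then $\det F\leq1$, by the arithmetic--geometric mean inequality when $s\geq0$, and trivially otherwise. So $L$ is continuous, and it equals the convex function $L_0=\Sigma-n+1$ on $\{\Sigma\geq n\}$.

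On a rank-one line the determinant is affine, and $\{\Sigma\leq n\}$ is an interval, possibly empty. Thus $L$ is convex on that interval and on each component of its complement. At an endpoint, a supporting line of $L_0$ also supports $L$, because $L\geq L_0$ with equality there. Hence $L$ is convex on the whole line.

\smallskip
{\bf 2.} We have $L_0(F)=(n-1)(\mu-1)+s\leq\ell(\mu,s)$. Indeed, for $\mu\leq1$ there holds $s(\mu^{n-1}-1)\geq\mu^{n-1}-1\geq(n-1)(\mu-1)$. It remains to bound $\det F$ when $\Sigma(F)\leq n$. In that case $\mu\leq\frac n{n-2}$.

Let first $s\geq0$, so that $\det F\leq s\mu^{n-1}$. This suffices if $\mu\leq1$. If $\mu>1$, then $x=(n-1)(\mu-1)\leq1-s$, and $s(\mu^{n-1}-1)\leq(1-x)(\exp x-1)\leq x$. So again $\det F\leq\ell(\mu,s)$.

Let now $s<0$. Apply the inequality $t-1-\log t\leq\frac{(t-1)^2}{2\min\{t,1\}}$ to $t=\sigma_i/\mu\geq|s|/\mu$, and sum over $i<n$. We get:
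$$\prod_{i<n}\sigma_i\geq\mu^{n-1}\exp\Big(-\frac V{2\mu|s|}\Big)\geq\min\{\mu,1\}^{n-1}\Big(1-\frac V{2\mu|s|}\Big).$$
Multiplying by $s$ gives $\det F\leq s\mu^{n-1}+\frac12\mu^{n-2}V$ if $\mu\leq1$, and $\det F\leq s+\frac V{2\mu}$ if $\mu>1$. This proves (\ref{Lbound}).
\end{proof}

Define the function:
$$U(F)=2+2(n-2)\int_1^\infty\lambda\,L\Big(\frac{FJ}\lambda\Big)\dd\lambda.$$
The integral converges, as the integrand equals $-\lambda^{1-n}\det F$ for large $\lambda$. By Lemma \ref{Llem}, $U$ is rank-one convex. Also $L(J/\lambda)=-\lambda^{-n}$ for all $\lambda\geq1$, and hence $U(\Id)=0$.

\begin{lemma}\label{minorant}
For all $F\in\R^{n\times n}$ there holds:
\begin{equation}\label{minor}
n\,\dist^2(F,SO(n))-|F-\Id|^2\geq U(F)+2(\mathrm{tr}\,F-n).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu,s,V$ be the quantities (\ref{data}) for the matrix $FJ$, and put $y=\mu-1$. Then $\Sigma(F)=(n-1)\mu-s$ and $|F|^2=V+(n-1)\mu^2+s^2$. By (\ref{sig}), the inequality (\ref{minor}) is equivalent to $U(F)\leq(n-1)V+w$, where:
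$$w=(n-1)^2y^2-2(n-1)y+(n-1)(1+s)^2+2s+2.$$
We apply (\ref{Lbound}) to $FJ/\lambda$, for which the quantities (\ref{data}) are $\mu/\lambda$, $s/\lambda$ and $V/\lambda^2$. The terms with $V$ contribute to $U(F)$ at most:
$$(n-2)V\int_0^\infty e\Big(\frac\mu\lambda\Big)\frac{\mathrm{d}\lambda}\lambda\leq\Big(1+\frac{2(n-2)}n\Big)V\leq(n-1)V.$$
It remains to show that $w\geq w_0=2+2(n-2)\int_1^\infty\lambda\,\ell(\mu/\lambda,s/\lambda)\dd\lambda$. If $\mu\geq1$, then:
$$w_0=2+(n-1)(n-2)y^2+2(n-1)sy+2s,\qquad w-w_0=(n-1)(y-1-s)^2.$$
If $\mu\leq1$, then $w_0=2+2s\mu^{n-1}$. In this case $s\geq-1$, and so:
$$w-w_0\geq-2(n-1)y+2s(1-\mu^{n-1})\geq2\big((n-1)(1-\mu)-(1-\mu^{n-1})\big)\geq0.\qedhere$$
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{th_lam}}

\noindent{\bf 1.} The right hand side of (\ref{minor}) is rank-one convex and vanishes at $\Id$. Its integral against a laminate with barycenter $\Id$ is therefore nonnegative. This proves the inequality in (i) with $C=n$.

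If $L$ is quasiconvex, then by Fubini's theorem $\int U(\Id+\nabla\varphi)\geq0$ for all $\varphi\in\mathcal C_c^\infty(\R^n,\R^n)$. Integrating (\ref{minor}) then gives (\ref{cpt}) with $\kappa=\sqrt n$. Together with Lemma \ref{Llem} and the lower bound in Theorem \ref{th_main}, this proves (ii).

\smallskip
{\bf 2.} To see that $C=n$ cannot be lowered, we use a discrete version of the construction of Section 3. Given a small $\epsilon>0$, split $\Id$ into $J$, with weight $\epsilon$, and $\Id+\frac{2\epsilon}{1-\epsilon}e_n\otimes e_n$. The latter atom contributes $O(\epsilon^2)$ to both sides of the inequality in (i).

The atom $J$ is split further, in $\lceil\epsilon^{-2}\rceil$ rounds. Round $l=0,1,\ldots$ starts from $(1+y)J$, with $y=l\epsilon$. For $i=1,\ldots,n$ in turn, split the $i$-th diagonal entry $\pm(1+y)$ into $\pm(y-1)$, with weight $\frac\epsilon{2+\epsilon}$, and $\pm(1+y+\epsilon)$, and continue with the second atom. The atoms left behind have the form:
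$$F=J(\Id-2e_i\otimes e_i)+yJ+O(\epsilon).$$
The fraction of mass which survives one round is $(1+\epsilon/2)^{-n}$. Hence the atom remaining after the last round contributes negligibly, and the first two moments of $y$ converge to $\frac2n$ and $\frac8{n^2}$ as $\epsilon\to0$. The computation leading to (\ref{ball}) now shows that the resulting laminate $\nu$ satisfies:
$$\int\dist^2(F,SO(n))\dd\nu\leq\Big(\frac8n+o(1)\Big)\epsilon,\qquad\int|F-\Id|^2\dd\nu=\big(8+o(1)\big)\epsilon.$$
Thus $C\geq n$, which completes the proof of (i). \qed

\begin{thebibliography}{99}

\bibitem{A} A. Agazzi, K. Astala, R. Ba\~nuelos, et al., {\em Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{BM} A. Baernstein II and S. Montgomery-Smith, {\em Some conjectures about integral means of $\partial f$ and $\bar\partial f$}, in: Complex analysis and differential equations (Uppsala, 1997), 92--109.

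\bibitem{Bo} M. Borken, {\em A characterization of submanifolds of $\R^{m\times n}$ satisfying optimal rigidity estimates}, arXiv:2609.13218.

\bibitem{Bu} D. L. Burkholder, {\em Differential subordination of harmonic functions and martingales}, Lecture Notes in Math. 1384, Springer (1989), 1--23.

\bibitem{Ca} G. Cassese, {\em Korn's inequality from the viewpoint of calculus of variations}, arXiv:2603.22431.

\bibitem{CDM} S. Conti, G. Dolzmann and S. M\"uller, {\em Uniform $W^{2,m}$ approximation of almost isometric maps}, arXiv:2609.37249.

\bibitem{DS} S. K. Donaldson and D. P. Sullivan, {\em Quasiconformal 4-manifolds}, Acta Math. 163 (1989), 181--252.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, {\em A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{GS} B. Gustafsson and M. Sakai, {\em Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. 22 (1994), 1221--1245.

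\bibitem{Iw} T. Iwaniec, {\em Nonlinear Cauchy--Riemann operators in $\R^n$}, Trans. Amer. Math. Soc. 354 (2002), 1961--1995.

\bibitem{IM} T. Iwaniec and G. Martin, {\em Quasiregular mappings in even dimensions}, Acta Math. 170 (1993), 29--81.

\bibitem{LM} M. Lewicka and S. M\"uller, {\em On the optimal constants in Korn's and geometric rigidity estimates, in bounded and unbounded domains, under Neumann boundary conditions}, arXiv:1501.01917.

\bibitem{NM} P. Neff and I. M\"unch, {\em Curl bounds Grad on $SO(3)$}, ESAIM Control Optim. Calc. Var. 14 (2008), 148--159.

\bibitem{Sv} V. \v Sver\'ak, {\em Examples of rank-one convex functions}, Proc. Roy. Soc. Edinburgh Sect. A 114 (1990), 237--242.

\bibitem{Sz} L. Sz\'ekelyhidi Jr., {\em Rank-one convex hulls in $\R^{2\times2}$}, Calc. Var. Partial Differential Equations 22 (2005), 253--281.

\end{thebibliography}

\end{document}
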